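\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp decomposition theorems]{Sharp decomposition theorems\\
for Gelfand-Shilov spaces over cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the spaces of entire functions of Gelfand-Shilov type
$S^\beta$, $0\le\beta<1$, associated with cones in $\oR^d$. For open
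cones, we show that Soloviev's decomposition
$S^\beta(U)=S^\beta(U\cup U_1)+S^\beta(U\cup U_2)$ holds if and only if
the distance to $U$ is bounded by a multiple of the larger of the
distances to $U_1$ and $U_2$. For arbitrary closed cones, we prove that
the corresponding Mayer-Vietoris sequence is topologically exact and
that a functional carried by their union is a sum of functionals
carried by the individual cones. This was known for cones meeting only
at the origin. We also find the completion of the space $S^\beta(K)$
over a closed cone. If $d\ge2$ and $K\ne\{0\},\oR^d$, then this space is
neither complete nor reflexive, which answers a question of Soloviev.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the splitting of test functions and
analytic functionals with respect to cones. For $0\le\beta<1$, the
Gelfand-Shilov space $S^\beta$~\cite{GS} contains only entire functions,
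so the elements of its dual have no supports in the usual sense. A
substitute, which originated in nonlocal quantum field theory~\cite{FS},
is the notion of a carrier cone. It is defined by means of spaces
$S^\beta(U)$ and $S^\beta(K)$ attached to open cones $U$ and closed
cones $K$ in $\oR^d$. The main decomposition theorem of
Soloviev~\cite[Theorem~3]{S} (see also~\cite{S0} for $\beta=0$) states
that
\begin{equation}
S^\beta(U)=S^\beta(U\cup U_1)+S^\beta(U\cup U_2)
\label{dec}
\end{equation}
if $U$ contains all nonzero points of $\bar U_1\cap\bar U_2$. It implies
the algebraic exactness of the sequence
\begin{equation}
0\longrightarrow S^\beta(K_1\cup K_2)\stackrel{i}{\longrightarrow}
S^\beta(K_1)\oplus S^\beta(K_2)\stackrel{s}{\longrightarrow}
S^\beta(K_1\cap K_2)\longrightarrow0,
\label{MV}
\end{equation}
where $i(f)=(f,f)$ and $s(f_1,f_2)=f_1-f_2$, and it leads to the
existence of smallest carrier cones.

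To split a functional carried by $K_1\cup K_2$ by the Hahn-Banach
theorem, one needs to know in addition that $i$ is a topological
embedding. For the two-index spaces $S^\beta_\alpha$ and their
generalizations, which are DFS spaces, this follows from the open
mapping theorem~\cite{S1,S2,Sm1}. For $S^\beta$, it was proved
in~\cite[Theorem~5]{S3} when $K_1\cap K_2=\{0\}$, and the general case
was left undecided in~\cite[Sect.~6]{S}. The proof in~\cite{S3} depends
on the acyclicity of the inductive spectrum defining
$S^\beta(K_1\cap K_2)$, a property that implies completeness. Whether
the spaces over closed cones are complete, reflexive or Montel is a
second question raised in~\cite[Sect.~7]{S} and~\cite{S0}. The kernel
theorems of Smirnov~\cite{Sm2} are formulated so as not to depend on
the answer.

We settle both questions and find the exact range of validity
of~\eqref{dec}, for all $0\le\beta<1$ and in every dimension. The
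equality~\eqref{dec} holds precisely when
$d(x,U)\le C\max\{d(x,U_1),d(x,U_2)\}$ for some $C$. The
sequence~\eqref{MV} is topologically exact for every pair of closed
cones. On the other hand, $S^\beta(K)$ is incomplete whenever $d\ge2$
and $K\ne\{0\},\oR^d$, so the exactness cannot in general be obtained
from acyclicity. We derive it from a representation of each functional
by a single density on $\oC^d$ that satisfies all the required
estimates at once.

Several ingredients are borrowed. Our reproducing kernels are built on a
weighted integral formula of the kind introduced by Berndtsson and
Andersson~\cite{BA}. The peak functions inserted in it follow two
devices of~\cite{S}: a nonzero element of $S^\beta_{1-\beta}$ if
$\beta>0$, and Fourier transforms of iterated convolutions, with the
number of factors adapted to the distance from the cone, if $\beta=0$.
For $\beta=0$ and $K=\oR^d$, the representation by a density is
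Ehrenpreis's theorem on the Fourier transform of $\mathcal D'$
(see~\cite{E} and~\cite[\S\,15.2]{H}), and the use of regions with
logarithmic boundaries goes back to that case. In the language
of~\cite{BMS}, we obtain a projective description of the spaces over
cones. An analogue of our splitting of functionals for analytic wave
front sets of distributions is the theorem of Bengel and
Schapira~\cite{BS}.

Section~2 fixes the notation and puts the spaces over open and closed
cones into a common form. The reproducing kernels are introduced in
Sect.~3, and their construction is given in Appendix~1. In Sect.~4 we
prove the criterion for~\eqref{dec}. The decomposition is linear and
continuous on each Fr\'echet step, and Appendix~2 shows that in general
it cannot be made so on the whole space. Section~5 contains the integral
representation. In Sect.~6 we deduce the decomposition of functionals
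and the topological exactness of~\eqref{MV}. Completeness is the subject
of Sect.~7.

For the standard facts about locally convex spaces that we use,
see~\cite{Sch}.

\section{Definitions and preliminary remarks}

Throughout, $0\le\beta<1$ and $p=1/(1-\beta)$. We write $z=x+iy$ and
$\zeta=\xi+i\eta$ for points of $\oC^d$, $|\cdot|$ for the Euclidean
norm, $z\cdot\zeta=\sum z_j\zeta_j$, and $\dd\lambda$ for the Lebesgue
measure on $\oC^d$. We put $\br z=e+|z|$. Then
$\br z\le\br\zeta\br{z-\zeta}$, and every constant is majorized by a
power of $\br z$.

Let $\cL$ be the set of nonnegative functions $\delta$ on $\oR^d$ that
are positively homogeneous of degree one and satisfy
$|\delta(x)-\delta(\xi)|\le|x-\xi|$. It is closed under finite maxima
and minima. For $\delta\in\cL$ we set
$$
\rho_\delta(z)=\delta(x)^p+|y|^p,\qquad
\|f\|_{\delta,B,N}=\sup_{z\in\oC^d}|f(z)|\br z^Ne^{-B\rho_\delta(z)}.
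$$
Note that
\begin{equation}
|y|^p\le\rho_\delta(z)\le2|z|^p,\qquad
\rho_\delta(z)\le2^p\bigl(\rho_\delta(\zeta)+|z-\zeta|^p\bigr).
\label{rho}
\end{equation}
Let $F^B(\delta)$ be the Fr\'echet space of entire functions whose norms
$\|f\|_{\delta,B,N}$ are finite for all $N=0,1,2,\dots$. A bounded
sequence in $F^B(\delta)$ that converges locally uniformly also
converges in $F^B(\delta)$, because $\br z^{-1}\to0$ at infinity.

\begin{definition}
For a nondecreasing sequence $\Delta=(\delta_n)_{n\ge1}$ in $\cL$, we
denote by $S^\beta[\Delta]$ the inductive limit of the spaces
$F^n(\delta_n)$. If all $\delta_n$ are equal to $\delta$, we write
$S^\beta[\delta]$.
\end{definition}

If $\delta\le C\delta'$, then $F^B(\delta)$ is continuously embedded in
$F^{BC^p}(\delta')$. We use this fact without further comment.

All cones are assumed to contain the origin. The projection $\pr U$ of a
cone is its intersection with the unit sphere, and we call $U$
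\emph{open} if $\pr U$ is open in the sphere. Thus $\{0\}$ counts as an
open cone, as in~\cite[Remark~1]{S}. The notation $V\Subset U$ means
that $\bar V\subset U$, and $d(x,U)$ is the distance from $x$ to $U$.
For an open cone $U$ and a closed cone $K$, let
$$
S^\beta(U)=S^\beta[d(\cdot,U)],\qquad
S^\beta(K)=\varinjlim_{U\Supset K}S^\beta(U).
$$
In particular, $S^\beta(\oR^d)=S^\beta[0]$. The norms in~\cite{S}
involve powers of $1+|x|$ rather than of $\br z$. They give the same
inductive limits, since $\br z^N\le C_N(1+|x|)^Ne^{|y|^p}$. Following
\cite{FS,S}, a continuous linear functional on $S^\beta(\oR^d)$ is said
to be \emph{carried} by $K$ if it extends continuously to $S^\beta(K)$.
The extension is unique because $S^\beta(\oR^d)$ is dense in
$S^\beta(K)$ (see \cite[Theorem~1]{S} or Theorem~\ref{t:max} below), so
these functionals form the dual space $S^{\prime\beta}(K)$.

For a closed cone $K$, let $\Delta^K$ be the sequence of functions
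\begin{equation}
\delta^K_n(x)=\tfrac12\max\{0,\,d(x,K)-|x|/n\}.
\label{dK}
\end{equation}
Then $S^\beta(K)=S^\beta[\Delta^K]$ as locally convex spaces. Indeed,
$\delta^K_n$ vanishes on the open cone
$U_n=\{x\colon d(x,K)<|x|/n\}\cup\{0\}\Supset K$, whence
$\delta_n^K\le d(\cdot,U_n)$. Conversely, if $U\Supset K$ is open and
$n$ is large, then by compactness $d(x,K)\ge2|x|/n$ outside $U$, and so
$d(\cdot,U)\le4\delta_n^K$.

We fix an entire function $g$ such that
\begin{equation}
g(0)=1,\qquad g\ge0\ \text{on}\ \oR^d,\qquad
|g(z)|\le C_N\br z^{-N}e^{|y|}\quad\text{for all $N$}.
\label{g}
\end{equation}
One can take the square of the Fourier transform of a real even smooth
function with integral $1$ and support in the ball of radius $1/2$.
Since $|y|\le1+|y|^p$, we have $g\in F^1(0)$.

\section{Localized reproducing kernels}

In this section, the constants $c_1$, $c$ depend only on $d$ and
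$\beta$, and $C(B,N)$ denotes constants depending only on $B$, $N$, $d$
and $\beta$.

\begin{lemma}\label{l:peak}
For every integer $B\ge1$, every $\delta\in\cL$ and every
$\xi_0\in\oR^d$, there is an entire function $k$ with $k(0)=1$ such that
the inequality
\begin{equation}
|k(z-\zeta)|\le C(B,N)\br{z-\zeta}^{-N}
\exp\{c_1B|y-\eta|^p+c_1B\sigma(x)^p-B\sigma(\xi)^p\}
\label{peak}
\end{equation}
holds, both with $\sigma=\delta$ and with $\sigma=0$, for all $N$, all
$z$ and all $\zeta$ with $|\xi-\xi_0|\le\sqrt d$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants depending only on $d$ and $\beta$. Let
$T=4^pB$ and $\ell=\delta(\xi_0)/2$. We first find an entire function
$k_0$ with $k_0(0)=1$ and
\begin{equation}
|k_0(z)|\le Ce^{CT|y|^p}\ \ \text{for all $z$},\qquad
|k_0(z)|\le Ce^{CT|y|^p-T\ell^p}\ \ \text{for $|x|\ge\ell$}.
\label{k0}
\end{equation}
Let $\beta>0$. The space $S^\beta_{1-\beta}$ is
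nontrivial~\cite[\S\,IV.8]{GS}. After a translation, a dilation and a
normalization, this gives an entire function $g_0$ with $g_0(0)=1$ and
$|g_0(z)|\le C\exp\{-|x|^p+C|y|^p\}$. We take $k_0(z)=g_0(T^{1/p}z)$.

Let $\beta=0$, and let $L$ be the integer part of $T\ell$. We take
$k_0=1$ if $L=0$, and otherwise
$$
k_0(z)=\prod_{j=1}^d
\left(\frac{\sin\varkappa z_j}{\varkappa z_j}\right)^{L},\qquad
\varkappa=\frac{e\sqrt d}{\ell}.
$$
Since $|t^{-1}\sin t|\le e^{|\im t|}\min\{1,1/|t|\}$, we have
$|k_0(z)|\le e^{edT|y|}$. If $|x|\ge\ell$, then $|\varkappa z_j|\ge e$
for some $j$, which gives the additional factor
$e^{-L}\le e^{1-T\ell}$. Thus~\eqref{k0} holds in both cases.

Put $k=gk_0$. By~\eqref{g} and~\eqref{k0}, the inequality~\eqref{peak}
holds with $\sigma=0$ if $c_1$ is large enough. We may assume that
$c_1\ge8^p$. For $|\xi-\xi_0|\le\sqrt d$ we have
$\delta(\xi)\le2\ell+\sqrt d$, and hence
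$$
B\delta(\xi)^p\le T\ell^p+CB.
$$
If $|x-\xi|\ge\ell$, then~\eqref{peak} with $\sigma=\delta$ follows from
the second bound in~\eqref{k0}. If $|x-\xi|<\ell$, then
$\delta(x)\ge\ell-\sqrt d$, so that $T\ell^p\le8^pB\delta(x)^p+CB$. In
this case $c_1B\delta(x)^p-B\delta(\xi)^p\ge-CB$, and the inequality
with $\sigma=\delta$ follows from the one with $\sigma=0$.
\end{proof}

It is essential for Sect.~5 that the bound with $\sigma=0$ does not
deteriorate as $\delta(\xi_0)$ grows.

Let $\Gamma=\oZ^d+i\oZ^d$, and let $|\cdot|_\infty$ be the maximum norm
on $\oC^d=\oR^{2d}$. The cubes
$Q_a=\{\zeta\colon|\zeta-a|_\infty<1\}$, $a\in\Gamma$, cover $\oC^d$
with multiplicity at most $4^d$. We call $a,a'\in\Gamma$ \emph{adjacent}
if $|a-a'|_\infty\le1$, that is, if $Q_a$ meets $Q_{a'}$. The proof of
the next lemma is deferred to Appendix~1.

\begin{lemma}\label{l:ker}
There is an integer $c\ge1$ with the following property. Suppose that an
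integer $B_a\ge1$ and a function $\sigma_a\in\cL$ are given for each
$a\in\Gamma$, and that $B_{a'}\le2B_a$ for adjacent $a,a'$. To these
data one can assign continuous functions $G_a(z,\zeta)$, entire in $z$
and vanishing for $\zeta\notin Q_a$, in such a way that:

{\rm(i)} for all $N$ and $\zeta$, both with $\sigma=\sigma_a$ and with
$\sigma=0$,
$$
\|G_a(\cdot,\zeta)\|_{\sigma,cB_a,N}\le
C(B_a,N)\br a^Ne^{-B_a\rho_\sigma(\zeta)};
$$

{\rm(ii)} $G_a$ depends only on the data at the points adjacent to $a$;

{\rm(iii)} if the numbers $B_a$ are bounded and $f$ is an entire
function such that $|f|\le C\exp\{B_a\rho_{\sigma_a}\}$ on $Q_a$, with
$C$ independent of $a$, then for every $z$
\begin{equation}
f(z)=\sum_{a\in\Gamma}f_a(z),\qquad
f_a(z)=\int f(\zeta)G_a(z,\zeta)\,\dd\lambda(\zeta).
\label{rep}
\end{equation}
\end{lemma}

By (i) with $\sigma=0$, the compactly supported map
$\zeta\mapsto G_a(\cdot,\zeta)$ into $F^{cB_a}(0)$ is bounded, and
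therefore continuous. Hence the integral defining $f_a$ converges in
$F^{cB_a}(0)$. In particular, $f_a\in S^\beta(\oR^d)$, and continuous
linear functionals can be applied under the integral sign.

\section{The decomposition theorem for test functions}

\begin{theorem}\label{t:max}
Let $\delta^{(1)},\dots,\delta^{(m)}\in\cL$ and
$\delta=\max_j\delta^{(j)}$. For every $b>0$ there are a number
$b'\ge b$ and continuous linear operators
$T_j\colon F^b(\delta)\to F^{b'}(\delta^{(j)})$ such that
$f=T_1f+\dots+T_mf$. Moreover, every $f\in F^b(\delta)$ is the limit in
$F^{b'}(\delta)$ of a sequence of elements of $S^\beta(\oR^d)$, so
$S^\beta(\oR^d)$ is dense in each space $S^\beta[\Delta]$.
\end{theorem}

\begin{proof}
Fix an integer $B\ge2^pb$ and put $b'=cB$. For $a\in\Gamma$, choose
$j(a)$ so that $\delta^{(j(a))}(\re a)=\delta(\re a)$. We apply
Lemma~\ref{l:ker} with $B_a=B$ and $\sigma_a=\delta^{(j(a))}$. On $Q_a$
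we have $\delta(\xi)\le\sigma_a(\xi)+2\sqrt d$, and therefore
$b\rho_\delta\le B\rho_{\sigma_a}+C$ with $C$ independent of $a$. Thus
\eqref{rep} holds for $f\in F^b(\delta)$, and property (i) gives
$$
\|f_a\|_{\sigma_a,b',N}\le C_N\br a^{-2d-1}\|f\|_{\delta,b,N+2d+1}.
$$
Since $\sum_a\br a^{-2d-1}<\infty$, the series
$T_jf=\sum_{j(a)=j}f_a$ converges absolutely in $F^{b'}(\delta^{(j)})$
and defines a continuous operator. The whole series $\sum_af_a$
converges to $f$ in $F^{b'}(\delta)$, and its terms belong to
$S^\beta(\oR^d)$.
\end{proof}

\begin{theorem}\label{t:crit}
For open cones $U,U_1,\dots,U_m$ in $\oR^d$, the following conditions
are equivalent:

{\rm(a)} there is a constant $C$ such that
$d(x,U)\le C\max_jd(x,U_j)$ for all $x\in\oR^d$;

{\rm(b)} $S^\beta(U)=S^\beta(U\cup U_1)+\dots+S^\beta(U\cup U_m)$;

{\rm(c)} $S^\beta(U)\subset S^\beta(U_1)+\dots+S^\beta(U_m)$.
\end{theorem}

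\begin{proof}
Put $\delta=d(\cdot,U)$ and $\delta'=\max_jd(\cdot,U_j)$. Then
$\max_jd(\cdot,U\cup U_j)=\min\{\delta,\delta'\}$. Under condition (a),
this function lies between two positive multiples of $\delta$, and (b)
follows from Theorem~\ref{t:max}. Clearly, (b) implies (c).

Suppose that (c) holds. Then $F^{c_1}(\delta)\subset S^\beta[\delta']$,
so the Fr\'echet space $F^{c_1}(\delta)$ is the union of its closed
absolutely convex subsets $\{f\colon\|f\|_{\delta',B,0}\le B\}$,
$B=1,2,\dots$. By Baire's theorem, one of them is a neighborhood of
zero. Hence there are $B$, $N$ and $C$ such that
\begin{equation}
\|f\|_{\delta',B,0}\le C\|f\|_{\delta,c_1,N},\qquad
f\in F^{c_1}(\delta).
\label{baire}
\end{equation}
Given $\xi\in\oR^d$, let $k$ be the function of Lemma~\ref{l:peak} for
the data $1$, $\delta$, $\xi$, and substitute $f(z)=k(z-\xi)$
in~\eqref{baire}. As $f(\xi)=1$, we obtain
$$
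e^{-B\delta'(\xi)^p}\le C'\br\xi^Ne^{-\delta(\xi)^p}
$$
with $C'$ independent of $\xi$. Replacing $\xi$ by $t\xi$ and letting
$t\to\infty$, we get $\delta(\xi)^p\le B\delta'(\xi)^p$, which is (a).
\end{proof}

\begin{remark}
If $\bar U_1\cap\bar U_2\Subset U$, then $\max_jd(x,U_j)$ has a positive
lower bound on the compact set of unit vectors outside $U$. So (a)
holds, and we recover~\cite[Theorem~3]{S}. That hypothesis excludes the
natural choice $U=U_1\cap U_2$ unless this cone is also closed.
Theorem~\ref{t:crit} shows, for instance, that
$$
S^\beta(U_1\cap\dots\cap U_m)=S^\beta(U_1)+\dots+S^\beta(U_m)
$$
for all convex open cones with a common interior point. Indeed, they all
contain a unit ball with some center $x_0$. Then $x+tx_0$ belongs to
each of them for $t>\max_jd(x,U_j)$, and (a) holds with $C=|x_0|$.
\end{remark}

\begin{remark}
Condition (a) implies that $\bigcap_j\bar U_j\subset\bar U$, but this
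inclusion does not suffice. In $\oR^3$, adjoin the origin to the sets
$$
U=\{x_2<0\},\qquad U_1=\{x_1>0,\ x_1x_3>x_2^2\},\qquad U_2=\{x_3<0\}.
$$
Then $\bar U_1\cap\bar U_2$ is a ray contained in $\bar U$. At
$x=(1,t,0)$, $t>0$, we have $d(x,U)=t$, $d(x,U_1)\le t^2$ and
$d(x,U_2)=0$. Therefore~\eqref{dec} fails.
\end{remark}

The operators in Theorem~\ref{t:max} depend on $b$. This cannot be
avoided, as the following theorem shows. It is proved in Appendix~2.

\begin{theorem}\label{t:nosplit}
Let $U_1,U_2\ne\{0\}$ be open cones with $\bar U_1\cap\bar U_2=\{0\}$.
There are no continuous linear operators
$T_j\colon S^\beta(\{0\})\to S^\beta(U_j)$ such that $f=T_1f+T_2f$ for
all $f$.
\end{theorem}

\section{An integral representation of functionals}

Let $\Delta=(\delta_n)$ be a nondecreasing sequence in $\cL$. We
abbreviate $\rho_{\delta_n}$ to $\rho_n$.

\begin{definition}
A nonnegative function $\mu$ on $\oC^d$ is \emph{admissible} for
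$\Delta$ if for every $n$ there is an $N$ such that
$\mu(z)\le\br z^Ne^{-n\rho_n(z)}$ for all $z$. For such a function we
put $\|f\|_\mu=\sup_z|f(z)|\mu(z)$.
\end{definition}

Admissibility is preserved by finite sums, by multiplication by
constants and by powers of $\br z$, and by changing $\mu$ at finitely
many points. The characteristic function of any compact set is
admissible.

\begin{theorem}\label{t:rep}
The topology of $S^\beta[\Delta]$ is determined by the seminorms
$\|\cdot\|_\mu$, where $\mu$ ranges over the admissible functions. The
continuous linear functionals on $S^\beta[\Delta]$ are precisely those
of the form
\begin{equation}
v(f)=\int f(\zeta)u(\zeta)\,\dd\lambda(\zeta),
\label{dens}
\end{equation}
where $u$ is measurable and $|u|$ is admissible. The density $u$ can be
chosen continuous.
\end{theorem}

\begin{proof}
Each seminorm $\|\cdot\|_\mu$ is continuous on every $F^n(\delta_n)$,
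and hence on $S^\beta[\Delta]$. If $\mu$ is also measurable, then the
seminorm $\int|f|\mu\,\dd\lambda$ is continuous as well, because
$\br z^{2d+1}\mu$ is admissible. In particular, the
functionals~\eqref{dens} are continuous.

Now let $P$ be an arbitrary continuous seminorm on $S^\beta[\Delta]$. We
shall choose the data in Lemma~\ref{l:ker} so that the function
$\sum_aP(G_a(\cdot,\zeta))$ is admissible.

On $F^{cn}(\delta_n)$, the seminorm $P$ is bounded by a multiple of one
of the norms $\|\cdot\|_{\delta_n,cn,N}$. By Lemma~\ref{l:ker}(i), there
are therefore numbers $D_n\ge n$ such that, for any choice of the data,
\begin{equation}
P(G_a(\cdot,\zeta))\le\br a^{D_n}e^{-B_a\rho_n(\zeta)}\qquad
\text{whenever $\sigma_a=\delta_n$ and $B_a\le n$}.
\label{Dn}
\end{equation}
Let $n_a$ be the largest integer $n\ge2$ such that
\begin{equation}
\rho_n(\zeta)\ge D_n\ln\br a\qquad\text{for all $\zeta\in Q_a$},
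\label{na}
\end{equation}
and let $n_a=1$ if there is no such integer. This number is finite
because $\rho_n(a)\le2|a|^p$ and $D_n\to\infty$. The values of $n_a$ at
adjacent points can be far apart, so we introduce the regularization
$$
B_a=\min_{a'\in\Gamma}\,(n_{a'}+|a-a'|_\infty).
$$
Then $1\le B_a\le n_a$, and $B_{a'}\le B_a+1\le2B_a$ for adjacent
points.

We claim that for each $n\ge1$ there is a constant $E_n$ such that
\begin{equation}
\rho_n(\zeta)\le E_n\ln\br\zeta\qquad
\text{if $B_a\le n$ and $\zeta\in Q_a$}.
\label{En}
\end{equation}
Indeed, if $B_a\le n$, then there is an $a'$ with $n_{a'}\le n$ and
$|a-a'|_\infty\le n$. Condition~\eqref{na} fails for the index $n+1$ at
$a'$. So $\rho_n(\zeta')\le\rho_{n+1}(\zeta')<D_{n+1}\ln\br{a'}$ for
some $\zeta'\in Q_{a'}$. The distances from $\zeta$ to $\zeta'$ and to
$a'$ are bounded in terms of $n$ and $d$, and \eqref{En} follows
from~\eqref{rho}.

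For $M=1,2,\dots,\infty$, let $G_a^M$ be the kernels corresponding to
the data $B_a^M=\min\{B_a,M\}$ and $\sigma_a=\delta_{n_a}$. The
functions
$$
\mu_M(\zeta)=\sum_aP(G_a^M(\cdot,\zeta))
$$
are continuous. We show that for each $n$ there is an $N_n$ such that
\begin{equation}
\mu_M(\zeta)\le\br\zeta^{N_n}e^{-n\rho_n(\zeta)}\qquad
\text{for all $\zeta$ and all $M$ with $n<M\le\infty$}.
\label{mu}
\end{equation}
Let $\zeta\in Q_a$. By~\eqref{Dn} and~\eqref{na},
\begin{equation}
P(G_a^M(\cdot,\zeta))\le
\begin{cases}
\exp\{-(B_a^M-1)\rho_{n_a}(\zeta)\}&\text{if $n_a\ge2$},\\
\br a^{D_1}&\text{if $n_a=1$}.
\end{cases}
\label{cases}
\end{equation}
If $B_a>n$, then $n_a\ge B_a^M\ge n+1$, and the right-hand side
of~\eqref{cases} is at most $e^{-n\rho_n(\zeta)}$. If $B_a\le n$, then
it is at most $\br a^{D_1}$, which by~\eqref{En} does not exceed
$\br a^{D_1}\br\zeta^{nE_n}e^{-n\rho_n(\zeta)}$. Summing over the at
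most $4^d$ cubes containing $\zeta$, we obtain~\eqref{mu}. In
particular, $\mu_\infty$ is admissible.

Let $f\in F^n(0)$ and $n<M<\infty$. For every $N$ we have
$$
|f(\zeta)|\le C_N\br\zeta^{-N}\exp\{B_a^M|\eta|^p\},\qquad\zeta\in Q_a,
$$
with $C_N$ independent of $a$. This is clear if $B_a>n$. If $B_a\le n$,
it follows from~\eqref{En}, which gives
$e^{n|\eta|^p}\le\br\zeta^{nE_n}$. Consequently, \eqref{rep} holds with
the kernels $G_a^M$. By Lemma~\ref{l:ker}(i) with $\sigma=0$, the series
in~\eqref{rep} converges absolutely in $F^{cM}(0)$, and this space is
continuously embedded in $S^\beta[\Delta]$. Hence
$P(f)\le\int|f|\mu_M\,\dd\lambda$.

By Lemma~\ref{l:ker}(ii), for each $a$ we have $G_a^M=G_a^\infty$ once
$M$ is large enough. Thus $\mu_M\to\mu_\infty$ pointwise. By~\eqref{mu},
the functions $|f|\mu_M$ have a common integrable majorant. Letting
$M\to\infty$, we get
\begin{equation}
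P(f)\le\int|f|\mu_\infty\,\dd\lambda\le C\|f\|_\mu,\qquad
\mu(z)=\br z^{2d+1}\mu_\infty(z),
\label{P}
\end{equation}
for all $f\in S^\beta(\oR^d)$. By the density statement of
Theorem~\ref{t:max}, the inequality~\eqref{P} extends to
$S^\beta[\Delta]$. This proves the first assertion.

Finally, let $v$ be a continuous linear functional and take $P=|v|$. The
functions $u_M(\zeta)=\sum_av(G_a^M(\cdot,\zeta))$ are continuous, and
$|u_M|\le\mu_M$. The same argument gives $v(f)=\int fu_M\,\dd\lambda$
for $f\in F^n(0)$ and $n<M<\infty$. By dominated convergence and
density, \eqref{dens} holds with $u=u_\infty$.
\end{proof}

\section{The decomposition theorem for functionals}

\begin{theorem}\label{t:dual}
Let a closed cone $K\subset\oR^d$ be the union of a finite or countable
family of closed cones $K_j$. Every $v\in S^{\prime\beta}(K)$ can be
written as $v=\sum_jv_j$, where $v_j\in S^{\prime\beta}(K_j)$ and the
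series converges absolutely on each $f\in S^\beta(K)$.
\end{theorem}

\begin{proof}
The distance from a point to $K$ is attained, so the closed sets
$$
X_j=\{z\in\oC^d\colon d(x,K_j)=d(x,K)\}
$$
cover $\oC^d$. By~\eqref{dK}, on $X_j$ we have
$\delta_n^{K_j}(x)=\delta_n^K(x)$ for all $n$. Hence a function that is
admissible for $\Delta^K$ and vanishes outside $X_j$ is admissible for
$\Delta^{K_j}$. Let $u$ be a density of $v$ given by
Theorem~\ref{t:rep}, and let $Y_j=X_j\setminus\bigcup_{l<j}X_l$. By the
same theorem, the functional
$$
v_j(f)=\int_{Y_j}fu\,\dd\lambda
$$
is continuous on $S^\beta(K_j)$. The sets $Y_j$ form a partition of
$\oC^d$, and $fu$ is integrable for $f\in S^\beta(K)$. The assertion
follows.
\end{proof}

Soloviev proved that
$S^{\prime\beta}(K_1\cap K_2)=S^{\prime\beta}(K_1)\cap
S^{\prime\beta}(K_2)$ \cite[Sect.~6]{S}. Together with
Theorem~\ref{t:dual}, this gives the following statement.

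\begin{corollary}
For all closed cones,
$S^{\prime\beta}(K_1\cup K_2)=S^{\prime\beta}(K_1)+S^{\prime\beta}(K_2)$.
Thus $K\mapsto S^{\prime\beta}(K)$ is a lattice homomorphism into the
lattice of subspaces of $S^{\prime\beta}(\oR^d)$.
\end{corollary}

\begin{theorem}\label{t:MV}
The sequence~\eqref{MV} is topologically exact for all closed cones
$K_1,K_2\subset\oR^d$. In other words, it is exact, $i$ is a topological
embedding, and $s$ is open. In the analogous sequence for open cones
$U_1,U_2$, the map $i$ is always a topological embedding, and the
sequence is topologically exact if and only if
$d(x,U_1\cap U_2)\le C\max_jd(x,U_j)$ for some $C$ and all $x$.
\end{theorem}

\begin{proof}
Both maps are continuous. Since
$\delta_n^{K_1\cup K_2}=\min_j\delta_n^{K_j}$, the image of $i$ is the
kernel of $s$. Let $\mu$ be admissible for $\Delta^{K_1\cup K_2}$, and
let $\mu_j$ be its product with the characteristic function of the set
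$X_j$ from the preceding proof. Then $\mu_j$ is admissible for
$\Delta^{K_j}$, and
$$
\|f\|_\mu=\max\{\|f\|_{\mu_1},\|f\|_{\mu_2}\}.
$$
By Theorem~\ref{t:rep}, $i$ is a topological embedding.

Let $K=K_1\cap K_2$ and $n\ge1$. The function $\max_jd(x,K_j)$ has a
positive lower bound on the compact set of unit vectors with
$d(x,K)\ge1/n$. Therefore $\delta_n^K\le C\max_j\delta_m^{K_j}$ for some
$m$ and $C$. By Theorem~\ref{t:max}, there is a continuous linear map
$f\mapsto(T_1f,-T_2f)$ from $F^n(\delta_n^K)$ to
$S^\beta(K_1)\oplus S^\beta(K_2)$ whose composite with $s$ is the
inclusion. So $s$ is surjective. Moreover, the image under $s$ of an
absolutely convex neighborhood of zero meets each $F^n(\delta_n^K)$ in a
neighborhood of zero. This means that $s$ is open.

For open cones, the same arguments apply to the constant sequences
$d(\cdot,U_j)$, with $X_j$ defined by $d(x,U_j)=d(x,U_1\cup U_2)$. The
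stated inequality is needed only in the treatment of $s$. By
Theorem~\ref{t:crit}, $s$ is not surjective if it fails.
\end{proof}

\section{The completion of spaces over closed cones}

In this section, $K$ is a closed cone, $\delta_n=\delta_n^K$, and
admissibility refers to $\Delta^K$. Let $\hat S^\beta(K)$ be the set of
entire functions $f$ with the following property:
\begin{equation}
\text{there is a $B$ such that for every $N$,\quad
$\|f\|_{\delta_n,B,N}<\infty$ for some $n$}.
\label{hat}
\end{equation}
It differs from $S^\beta(K)$ in that the conic neighborhood of $K$ may
shrink as the rate of decrease $N$ grows.

\begin{theorem}\label{t:compl}
The completion of $S^\beta(K)$ is the space $\hat S^\beta(K)$ equipped
with the seminorms $\|\cdot\|_\mu$, where $\mu$ is admissible. Each
element of the completion is the limit of a sequence in $S^\beta(K)$.
\end{theorem}

\begin{proof}
Let $H$ be the space of entire functions for which all these seminorms
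are finite. Its topology is stronger than that of locally uniform
convergence, so it is Hausdorff and complete. By Theorem~\ref{t:rep}, it
contains $S^\beta(K)$ as a topological subspace. It remains to prove
that $H=\hat S^\beta(K)$ and that $S^\beta(K)$ is sequentially dense in
$H$.

Let $f\in H$. We first show that $\|f\|_{\delta_b,b,0}<\infty$ for some
integer $b$. Otherwise there are distinct points $z_k$ with
$|f(z_k)|\ge ke^{k\rho_k(z_k)}$. Put $\mu(z_k)=e^{-k\rho_k(z_k)}$ and
$\mu=0$ elsewhere. For each $n$, we have $\mu\le e^{-n\rho_n}$ except at
finitely many points. So $\mu$ is admissible, while $\|f\|_\mu=\infty$,
a contradiction.

We next show that~\eqref{hat} holds with $B=b+1$. Otherwise there are an
$N$ and distinct points $z_k$ with
$$
|f(z_k)|\br{z_k}^N\ge ke^{(b+1)\rho_k(z_k)}.
$$
Since $|f|\le Ce^{b\rho_k}$ for $k\ge b$, it follows that
$e^{\rho_k(z_k)}\le\br{z_k}^N$ for large $k$. Put $\mu(z_k)=\br{z_k}^N$
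and $\mu=0$ elsewhere. For each $n$, we have
$\mu(z)\le\br z^{(n+1)N}e^{-n\rho_n(z)}$ except at finitely many points.
Again $\mu$ is admissible and $\|f\|_\mu=\infty$. Thus
$H\subset\hat S^\beta(K)$.

Conversely, let $f$ satisfy~\eqref{hat} with an integer $B$, and let
$\mu$ be admissible. We claim that
\begin{equation}
|f(z)|e^{|y|^p}\mu(z)\to0\qquad\text{as $|z|\to\infty$}.
\label{zero}
\end{equation}
Put $b=B+1$ and choose $N$ so that $\mu(z)\le\br z^Ne^{-b\rho_b(z)}$.
By~\eqref{hat}, there is an $n\ge b$ such that
$$
|f(z)|e^{|y|^p}\le C\br z^{-N-1}e^{b\rho_n(z)}.
$$
Where $\delta_n(x)=0$, we have $\rho_n(z)=\rho_b(z)$, and the expression
in~\eqref{zero} is at most $C\br z^{-1}$. Where $\delta_n(x)>0$,
formula~\eqref{dK} gives $\delta_{n+1}(x)\ge|x|/(2n(n+1))$, so that
$\rho_{n+1}(z)\ge\epsilon|z|^p$ with a fixed $\epsilon>0$. Using the
admissibility of $\mu$ with the index $n+1$, we see that the expression
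in~\eqref{zero} is at most $C\br z^{N'}e^{-\epsilon|z|^p}$ there. This
proves~\eqref{zero}, and in particular $f\in H$.

By~\eqref{g}, the functions $f_\nu(z)=f(z)g(z/\nu)$, $\nu=1,2,\dots$,
belong to $F^b(\delta_n)\subset S^\beta(K)$. We have
$|1-g(z/\nu)|\le Ce^{|y|^p}$ uniformly in $\nu$, and $g(z/\nu)\to1$
locally uniformly. Hence~\eqref{zero} implies that
$\|f-f_\nu\|_\mu\to0$.
\end{proof}

If $d=1$, or if $K$ is $\{0\}$ or $\oR^d$, then $K$ is also an open
cone, and $S^\beta(K)$ is a complete Montel space
by~\cite[Sects.~2, 3, 7]{S}. These turn out to be the only such cases.

\begin{theorem}\label{t:incompl}
Let $d\ge2$, and let $K$ be a closed cone other than $\{0\}$ and
$\oR^d$. Then $S^\beta(K)$ is not sequentially complete. Consequently,
it is neither semireflexive nor a Montel space.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:compl}, the first assertion will follow if we find a
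function in $\hat S^\beta(K)\setminus S^\beta(K)$. The unit sphere is
connected, so there are unit vectors $\omega_j\notin K$, $j=1,2,\dots$,
with $d(\omega_j,K)\to0$. Let $j(1),j(2),\dots$ be a sequence of
positive integers in which each of them occurs infinitely often. We put
$\xi_m=2^m\omega_{j(m)}$ and
$$
f(z)=\sum_{m=1}^\infty2^{-mj(m)}g(z-\xi_m).
$$
The series converges locally uniformly. Since $g\ge0$ on $\oR^d$, we
have $f(\xi_m)\ge|\xi_m|^{-j(m)}$. For any $n$ there is a $j$ with
$\delta_n(\omega_j)=0$, and then $\|f\|_{\delta_n,n,j+1}=\infty$. Hence
$f\notin S^\beta(K)$.

Given $N$, choose $n$ and $\epsilon>0$ so that
$\delta_n(\omega_j)\ge\epsilon$ for all $j\le N$. If $j(m)>N$, we use
the bound $\|g(\cdot-\xi_m)\|_{\delta_n,1,N}\le C2^{mN}$, which follows
from~\eqref{g}. If $j(m)\le N$, then
$\epsilon|\xi_m|\le\delta_n(\xi_m)\le\delta_n(x)+|z-\xi_m|$. Therefore
$$
\br z\le C\br{z-\xi_m}(1+\delta_n(x)),
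$$
and $\|g(\cdot-\xi_m)\|_{\delta_n,1,N}$ is bounded independently of $m$.
In both cases, the norm of the $m$th term of the series is at most
$C2^{-m}$. So $f$ satisfies~\eqref{hat} with $B=1$.

The second assertion follows because Montel spaces are reflexive and
semireflexive spaces are quasi-complete \cite[Ch.~IV, \S\,5]{Sch}.
\end{proof}

\bigskip
\begin{center}
{\bf Appendix 1.}
\end{center}

We need the following special case of the weighted formulas of
Berndtsson-Andersson type~\cite{BA}. A proof is included to make the
condition at infinity explicit. We write $\bar\partial s$ for the matrix
$(\partial s_j/\partial\bar\zeta_l)$.

\begin{lemma}\label{l:BA}
Let $z\in\oC^d$, let $s\colon\oC^d\to\oC^d$ be a smooth map, and put
$h(\zeta)=1+s(\zeta)\cdot(z-\zeta)$. If $f$ is entire and the function
$|fh|\,(|\bar\partial s|+|h|+|\bar\partial h|)^d$ is integrable, then
\begin{equation}
f(z)=\frac{(d+1)!}{\pi^d}\int fh\det(\bar\partial s)\,\dd\lambda.
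\tag{a1}\label{a1}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $z=0$. Suppose first that $h$ has compact support.
Let $s^0,s^1$ be two maps with this property, and let
$s^t=(1-t)s^0+ts^1$. The form
$$
f(\zeta)(1-w\cdot\zeta)\,\dd w_1\wedge\dots\wedge\dd w_d\wedge
\dd\zeta_1\wedge\dots\wedge\dd\zeta_d
$$
on $\oC^{2d}$ is holomorphic of top degree, and hence closed. Its
pull-back under the map $(t,\zeta)\mapsto(s^t(\zeta),\zeta)$ has compact
support in $[0,1]\times\oC^d$. By Stokes' theorem, the integral
in~\eqref{a1} has the same value for $s^0$ and $s^1$.

It therefore suffices to take $s=\psi(|\zeta|^2)\bar\zeta$, where $\psi$
is smooth and $\varphi(t)=t\psi(t)$ equals $1$ for large $t$. With
$t=|\zeta|^2$, we have $h=1-\varphi(t)$ and
$\det(\bar\partial s)=\psi(t)^{d-1}\varphi'(t)$. By the mean value
property of $f$, the integral equals
$$
f(0)\frac{\pi^d}{(d-1)!}\int_0^\infty
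(1-\varphi)\varphi^{d-1}\varphi'\,\dd t=f(0)\frac{\pi^d}{(d+1)!}.
$$

In the general case, take $\chi\in C_0^\infty(\oC^d)$ with
$0\le\chi\le1$ and $\chi=1$ on the unit ball. For $\nu\ge1$, put
$$
s_\nu=s+(1-\chi(\zeta/\nu))\,h\,\bar\zeta/|\zeta|^2.
$$
Then $1-s_\nu\cdot\zeta=\chi(\zeta/\nu)h$ has compact support, $s_\nu=s$
for $|\zeta|<\nu$, and
$|\bar\partial s_\nu|\le|\bar\partial s|+C(|h|+|\bar\partial h|)$
uniformly in $\nu$. We apply~\eqref{a1} to $s_\nu$ and pass to the limit
by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ker}]
We fix one function in Lemma~\ref{l:peak} for each triple
$(B,\delta,\xi_0)$, and denote by $k_a$ the function corresponding to
$(B_a,\sigma_a,\re a)$. Let $\theta_a=p|\im a|^{p-2}\im a$, with
$\theta_a=0$ if $\im a=0$. For a constant $A\ge1$ to be chosen below,
define
$$
h_a(w)=k_a(w)\exp\{-iAB_a\theta_a\cdot w\},\qquad
q_a(w)=\int_0^1(\nabla h_a)(tw)\,\dd t.
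$$
These functions are entire, and $h_a(w)=1+q_a(w)\cdot w$. In the
estimates that follow, $\zeta\in Q_a$, $w=z-\zeta$, the function
$\sigma$ is either $\sigma_a$ or $0$, and $C$ depends only on $A$,
$B_a$, $N$, $d$ and $\beta$.

Since $|\cdot|^p$ is convex and $|\eta-\im a|\le\sqrt d$, we have
\begin{equation}
\theta_a\cdot(y-\eta)\le|y-\eta+\im a|^p-|\im a|^p
\le2^p|y|^p-2^{-p}|\eta|^p+C.
\tag{a2}\label{a2}
\end{equation}
Combining this with~\eqref{peak}, we get
\begin{multline}
|h_a(w)|\le C\br w^{-N}\exp\bigl\{B_a\bigl[\,2^p(c_1+A)|y|^p
+c_1\sigma(x)^p\\
+(2^pc_1-2^{-p}A)|\eta|^p-\sigma(\xi)^p\,\bigr]\bigr\}.
\tag{a3}\label{a3}
\end{multline}

Let $0\le t\le1$. By~\eqref{a2}, the exponential factor of $h_a(tw)$ is
at most $C\exp\{2^pAB_a|y|^p\}$ in modulus. By~\eqref{peak} with
$\sigma=0$ and Cauchy's inequalities,
$$
|k_a(tw)|+|(\nabla k_a)(tw)|\le C\exp\{3^pc_1B_a(|y|^p+|\eta|^p)\}.
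$$
Also $|\theta_a|\le Ce^{|\eta|^p}$. Consequently,
\begin{equation}
|h_a(w)|+|q_a(w)|\le C\exp\{c_2B_a(A|y|^p+|\eta|^p)\},
\tag{a4}\label{a4}
\end{equation}
where $c_2=3^pc_1+2^p+1$. Since $c_2$ does not depend on $A$, we can set
$$
A=2^p(2^pc_1+2dc_2+1).
$$

Let $\chi_a(\zeta)=\chi_0(\zeta-a)$, $a\in\Gamma$, be a partition of
unity with $0\le\chi_0\in C_0^\infty(Q_0)$. We put
$$
s(z,\zeta)=\sum_a\chi_a(\zeta)q_a(z-\zeta),\qquad
h(z,\zeta)=\sum_a\chi_a(\zeta)h_a(z-\zeta),
$$
so that $h=1+s\cdot(z-\zeta)$, and define
$$
G_a(z,\zeta)=\frac{(d+1)!}{\pi^d}\,\chi_a(\zeta)\,h_a(z-\zeta)
\det(\bar\partial s(z,\zeta)),
$$
where $\bar\partial$ acts in $\zeta$. This function is continuous, is
entire in $z$, vanishes for $\zeta\notin Q_a$, and has property (ii).

The operator $\bar\partial$ acts only on the factors $\chi_{a'}$ in $s$
and $h$. We apply~\eqref{a4} to each $a'$ with $\zeta\in Q_{a'}$ and use
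the inequality $B_{a'}\le2B_a$. This gives
$$
|\bar\partial s|+|h|+|\bar\partial h|\le
C\exp\{2c_2B_a(A|y|^p+|\eta|^p)\},\qquad\zeta\in Q_a.
$$
Multiply the $d$th power of this inequality by~\eqref{a3}. By the choice
of $A$, the resulting coefficient of $B_a|\eta|^p$ is $-1$. Hence, for
$\zeta\in Q_a$,
\begin{equation}
|h_a(w)|\,(|\bar\partial s|+|h|+|\bar\partial h|)^d\le
C\br w^{-N}\exp\{cB_a\rho_\sigma(z)-B_a\rho_\sigma(\zeta)\},
\tag{a5}\label{a5}
\end{equation}
where $c$ is an integer not less than $2^p(c_1+A)+2dc_2A$. Since
$\br z\le C\br a\br w$, this proves (i).

Under the hypotheses of (iii), fix $z$ and use~\eqref{a5} with
$\sigma=\sigma_a$ and $N=2d+1$. The numbers $B_a$ are bounded and
$\rho_{\sigma_a}(z)\le2|z|^p$. Therefore
$$
\sum_a\chi_a|f|\,|h_a(z-\zeta)|\,
(|\bar\partial s|+|h|+|\bar\partial h|)^d\le C'\br{z-\zeta}^{-2d-1}
$$
with $C'$ independent of $\zeta$. So Lemma~\ref{l:BA} applies, and the
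sum over $a$ can be integrated term by term. This yields~\eqref{rep}.
\end{proof}

\bigskip
\begin{center}
{\bf Appendix 2.}
\end{center}

\begin{proof}[Proof of Theorem~\ref{t:nosplit}]
Suppose that such operators exist. Let $\delta(x)=|x|$, so that
$S^\beta(\{0\})=S^\beta[\delta]$, and consider the monomials
$f_k(z)=(k^{-1/p}z_1)^k$. Since $\rho_\delta(z)\ge2^{-p}|z|^p$, for all
$n\ge1$ we have
$$
\|f_k\|_{\delta,n,N}\le C_N\sup_{t>0}k^{-k/p}t^ke^{-2^{-p-1}nt^p}
=C_N(\gamma/n)^{k/p},\qquad\gamma=\frac{2^{p+1}}{ep}.
$$
Fix $j\in\{1,2\}$ and put $\delta'=d(\cdot,U_j)$. The argument
leading to~\eqref{baire} shows that for every $n$ there are $B_n$, $N$
and $C$ such that $\|T_jf\|_{\delta',B_n,0}\le C\|f\|_{\delta,n,N}$ on
$F^n(\delta)$. The plurisubharmonic functions
$$
\phi_k(z)=k^{-1}\ln|(T_jf_k)(k^{1/p}z)|
$$
therefore satisfy, for every $n$,
$$
\phi_k(z)\le k^{-1}C_n+p^{-1}\ln(\gamma/n)+B_n\rho_{\delta'}(z).
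$$
Taking $n=1$, we see that they are locally uniformly bounded above.
Since $\rho_{\delta'}=0$ on $U_j$ and $n$ is arbitrary, they tend to
$-\infty$ uniformly on $U_j$. This cone contains a product of $d$
nondegenerate real segments. Applying the two-constants theorem in each
variable in turn, we conclude that $\phi_k(z)\to-\infty$ for every
$z\in\oC^d$. In particular,
$(T_jf_k)(k^{1/p},0,\dots,0)\to0$ for $j=1,2$. This is impossible
because $f_k(k^{1/p},0,\dots,0)=1$.
\end{proof}

\end{document}
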